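\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\wh}{\widehat}

\begin{document}
\title{On Furstenberg systems of MRT multiplicative functions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gomilko, Lema\'nczyk and de la Rue proved that the multiplicative functions of Matom\"aki, Radziwi\l\l\ and Tao have unipotent Furstenberg systems in every dimension and satisfy the Chowla conjecture along a subsequence. We deduce their theorem from the convergence of one Riemann sum and the Cauchy--Schwarz inequality.
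\end{abstract}

\section{Introduction}

According to Chowla's conjecture \cite{Ch}, the Liouville function has no nontrivial autocorrelations. For a multiplicative function $\bfu:\N\to\bs^1$, the analogous property is that
\begin{equation}\label{chowla}
\frac1N\sum_{1\le n\le N}\bfu(n)^{q_0}\,\bfu(n+1)^{q_1}\cdots\bfu(n+k)^{q_k}\longrightarrow0
\end{equation}
as $N\to\infty$, for all integers $q_0,\ldots,q_k$ which are not all zero. Elliott's conjecture \cite{El}, in its original form, predicted \eqref{chowla} whenever every positive power of $\bfu$ has mean zero on every arithmetic progression. Matom\"aki, Radziwi\l\l\ and Tao \cite[Appendix~B]{MRT} refuted it with functions that imitate $n^{is}$ on a long interval, then $n^{is'}$ on a much longer one, and so on. Gomilko, Lema\'nczyk and de la Rue \cite{GLR} formalized this construction as the \emph{MRT class} and proved the following theorem. The definitions are recalled in Sections~\ref{s:F} and~\ref{s:MRT}.

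\vspace{2ex}
\noindent
{\bf Main Theorem.} {\em Every $\bfu$ in the MRT class has the following properties.
\begin{enumerate}
\item[\rm(i)] For every $d\ge0$, some Furstenberg system $(X_{\bfu},\nu_d,S)$ of $\bfu$ is measure-theoretically isomorphic to $(\T^{d+1},\Leb,U_d)$, where
\[
U_d(x_d,x_{d-1},\ldots,x_0):=(x_d,\,x_{d-1}+x_d,\,\ldots,\,x_0+x_1).
\]
\item[\rm(ii)] The Bernoulli shift $\bigl((\bs^1)^{\N},(\Leb_{\bs^1})^{\otimes\N},S\bigr)$ is a Furstenberg system of $\bfu$. Equivalently, all the relations \eqref{chowla} hold along a common subsequence.
\item[\rm(iii)] $X_{\bfu}=(\bs^1)^{\N}$ and $h_{\rm top}(X_{\bfu},S)=\infty$.
\end{enumerate}}

\vspace{1ex}
The proof in \cite{GLR} replaces $\bfu(n)$ by $n^{is}$ and averages up to $N=s^\beta$, with $\frac1{d+1}<\beta<\frac1d$. It characterizes $\nu_d$ by means of the ergodic decomposition and Furstenberg's unique ergodicity theorem \cite{Fu}. It then verifies this characterization with the Kusmin--Landau inequality, after a study of two recursively defined families of polynomials. Frantzikinakis, Lema\'nczyk and de la Rue \cite{FLR} later treated a wider range of $N$, including the \emph{critical scales} $N\asymp s^{1/r}$, $r\in\N$. They evaluate all correlations directly, using exponential sum estimates of Kusmin--Landau and van der Corput type.\footnote{The details of the method of \cite{FLR} are reported from memory. No proof below depends on them.} Frantzikinakis \cite{Fr} had likewise identified the unipotent systems of Hardy field sequences through their correlations, using Boshernitzan's equidistribution theorem. By different methods, Klurman, Mangerel and Ter\"av\"ainen \cite{KMT} obtained vanishing correlations along subsequences for all ``moderately non-pretentious'' functions.

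The proof given here needs no derivative test for exponential sums, no equidistribution theorem and no ergodic decomposition. We work only at the critical scales $N\sim(s/\lambda)^{1/(d+1)}$. There, some correlations are plain Riemann sums, and shift invariance forces all the others to vanish. The resulting measure is not $\nu_d$, but it tends to $\nu_d$ as $\lambda\to0$, and this is enough. The analytic tools are dominated convergence, the Cauchy--Schwarz inequality and the Riemann--Lebesgue lemma.

Several ingredients are borrowed. From \cite{GLR} come the use of iterated differences, the idea that one of them controls the lower ones by stationarity, and the passage from (i) to (ii). The limits at critical scales were determined in \cite{FLR}. Lemma~\ref{l:vdC} is a standard form of van der Corput's difference trick \cite{vdC}, and we iterate it as in the usual proof of Weyl's theorem on polynomials. What appears to be new is the observation that the critical scales can be handled by these soft means alone, and that they yield the whole theorem.

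After two preparatory lemmas, the Main Theorem is proved in Section~\ref{s:proof}. Section~\ref{s:further} is a complement, which shows that the same method also recovers the explicit scales of \cite{GLR}.

\section{Furstenberg systems and their Fourier coefficients}\label{s:F}

Let $S$ be the left shift on $\Omega:=(\bs^1)^{\N}$, where $\N=\{1,2,\ldots\}$. For $u\in\Omega$, let $X_u$ be the closure of $\{S^nu:n\ge0\}$, and let $V(u)$ be the set of limit points of the sequence
\[
E_N(u):=\frac1N\sum_{0\le n<N}\delta_{S^nu}
\]
in the weak$^*$ compact space of probability measures on $\Omega$. Being a set of limit points, $V(u)$ is closed. Each $\nu\in V(u)$ is $S$-invariant and carried by $X_u$, and the systems $(X_u,\nu,S)$ so obtained are the \emph{Furstenberg systems} of $u$.

We index the characters of $\Omega$ by polynomials. For $q=\sum_kq_kw^k\in\Z[w]$, put
\[
\chi_q(z):=\prod_{k\ge0}z(k+1)^{q_k},\qquad \wh\nu(q):=\int_\Omega\chi_q\,d\nu .
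\]
Thus the average in \eqref{chowla} is $\wh{E_N(\bfu)}(q)$. The characters span a dense subspace of $C(\Omega)$, so $\nu_n\to\nu$ if and only if $\wh\nu_n(q)\to\wh\nu(q)$ for all $q$. The shift acts on the index as multiplication by $w$, whence
\begin{equation}\label{e:shift}
(\chi_q\circ S^h)\,\overline{\chi_q}=\chi_{(w^h-1)q}\qquad(h\ge0).
\end{equation}

\begin{Lemma}\label{l:vdC}
Let $\nu$ be an $S$-invariant probability measure and let $q\in\Z[w]$. If $\wh\nu\bigl((w^h-1)q\bigr)\to0$ as $h\to\infty$, then $\wh\nu(q)=0$.
\end{Lemma}

\begin{proof}
Each $\chi_q\circ S^h$ has integral $\wh\nu(q)$. By the Cauchy--Schwarz inequality, invariance and \eqref{e:shift},
\[
|\wh\nu(q)|^2\le\int\Bigl|\frac1H\sum_{0\le h<H}\chi_q\circ S^h\Bigr|^2d\nu
\le\frac1H+\frac2H\sum_{1\le h<H}\bigl|\wh\nu\bigl((w^h-1)q\bigr)\bigr| .
\]
Now let $H\to\infty$.
\end{proof}

\section{MRT multiplicative functions}\label{s:MRT}

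\begin{Def}[\cite{GLR}]
The \emph{MRT class} consists of the completely multiplicative functions $\bfu:\N\to\bs^1$ for which there are positive integers $t_m,s_m$ such that, for every $m\ge1$, we have $t_m<s_{m+1}<s_{m+1}^2\le t_{m+1}$ and, for $p$ prime,
\[
\bfu(p)=p^{is_{m+1}}\ \text{ if }t_m<p\le t_{m+1},\qquad
\bigl|\bfu(p)-p^{is_{m+1}}\bigr|<t_m^{-2}\ \text{ if }p\le t_m .
\]
\end{Def}

We fix such a function $\bfu$ for the rest of the paper. For $q\in\Z[w]$ and $x>0$, set
\[
L_q(x):=\sum_kq_k\log(x+k).
\]

\begin{Lemma}\label{l:approx}
If $N_m\to\infty$ and $N_m\le t_{m+1}$ for large $m$, then for each $q\in\Z[w]$,
\[
\wh{E_{N_m}(\bfu)}(q)=\frac1{N_m}\sum_{1\le n\le N_m}e^{is_{m+1}L_q(n)}+{\rm o}(1).
\]
\end{Lemma}

\begin{proof}
Numbers of modulus one satisfy $|\prod a_j-\prod b_j|\le\sum|a_j-b_j|$. Apply this to the prime factorization of each $n\le N_m$, in which only the primes $p\le t_m$ produce an error. Altogether, a given prime $p$ occurs $\sum_{j\ge1}\lfloor N_m/p^j\rfloor\le N_m$ times in these factorizations. Hence
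\[
\frac1{N_m}\sum_{1\le n\le N_m}\bigl|\bfu(n)-n^{is_{m+1}}\bigr|\le\sum_{p\le t_m}t_m^{-2}\le\frac1{t_m}.
\]
By the same product inequality, the error term in the lemma is at most $\sum_k|q_k|\,(1/t_m+2k/N_m)$, which tends to $0$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

We compute the Fourier coefficients of the unipotent systems in Section~\ref{s:uni}, and those of $\bfu$ at the critical scales in Section~\ref{s:crit}. In both cases they are governed by the multiplicity of $1$ as a root of $q$. Section~\ref{s:end} compares the two.

\subsection{Unipotent systems}\label{s:uni}

\begin{Lemma}\label{l:uni}
For each $d\ge0$, the system $(\T^{d+1},\Leb,U_d)$ is isomorphic to a system $(\Omega,\nu_d,S)$ with
\[
\wh\nu_d(q)=\begin{cases}1&\text{if $(w-1)^{d+1}$ divides $q$,}\\0&\text{otherwise.}\end{cases}
\]
\end{Lemma}

\begin{proof}
For $x\in\T^{d+1}=(\R/\Z)^{d+1}$ put $x_j:=0$ for $j>d$, so that $(U_dx)_j-x_j=x_{j+1}$ for all $j\ge0$. Define a continuous map $\Phi:\T^{d+1}\to\Omega$ by
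\[
\Phi(x)(n+1):=e^{2\pi i(U_d^nx)_0}\qquad(n\ge0),
\]
and let $\nu_d:=\Phi_*\Leb$. Then $\Phi\circ U_d=S\circ\Phi$. By \eqref{e:shift} with $h=1$ and induction on $j$,
\[
\chi_{(w-1)^j}\bigl(\Phi(x)\bigr)=e^{2\pi ix_j}\qquad(j\ge0).
\]
In particular $\Phi$ is injective, so it is an isomorphism of the two systems. Writing $q=\sum_ja_j(w-1)^j$ with $a_j\in\Z$, we get $\chi_q(\Phi(x))=e^{2\pi i(a_0x_0+\cdots+a_dx_d)}$. The integral of this function is $1$ if $a_0=\cdots=a_d=0$, and $0$ otherwise.
\end{proof}

\subsection{Critical scales}\label{s:crit}

Fix an integer $r\ge1$. The $r$-th derivative of $\log x$ is $cx^{-r}$, with $c:=(-1)^{r-1}(r-1)!$. For $t\in\R$, put
\[
\varphi(t):=\int_0^1e^{ict/y^r}dy=\frac1r\int_1^\infty e^{ictv}\,v^{-1-1/r}\,dv .
\]
Then $\varphi(t)\to1$ as $t\to0$ by dominated convergence, and $\varphi(t)\to0$ as $|t|\to\infty$ by the Riemann--Lebesgue lemma.

\begin{Prop}\label{p:crit}
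Let $\lambda>0$ and $N_m:=\lceil(s_{m+1}/\lambda)^{1/r}\rceil$. Let $\mu\in V(\bfu)$ be a limit point of $\bigl(E_{N_m}(\bfu)\bigr)_m$. Then, for every $g\in\Z[w]$,
\begin{align}
\wh\mu\bigl((w-1)^rg\bigr)&=\varphi\bigl(\lambda g(1)\bigr),\label{e:top}\\
\wh\mu\bigl((w-1)^jg\bigr)&=0\qquad\text{if $0\le j<r$ and $g(1)\ne0$.}\label{e:low}
\end{align}
\end{Prop}

\begin{proof}
Let $q=(w-1)^rg$. Since $L_{(w-1)f}(x)=L_f(x+1)-L_f(x)$ for every $f\in\Z[w]$, the function $L_q$ is the $r$-th difference of $L_g$. By the mean value theorem, applied $r$ times, $L_q(n)=L_g^{(r)}(\xi)=c\sum_kg_k(\xi+k)^{-r}$ for some $\xi\in[n,n+r]$. Therefore
\begin{equation}\label{e:asym}
n^rL_{(w-1)^rg}(n)\longrightarrow c\,g(1)\qquad(n\to\infty).
\end{equation}
For each $y\in(0,1]$ we have $s_{m+1}/\lceil yN_m\rceil^r\to\lambda/y^r$. So, by \eqref{e:asym} and dominated convergence,
\[
\frac1{N_m}\sum_{1\le n\le N_m}e^{is_{m+1}L_q(n)}
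=\int_0^1e^{is_{m+1}L_q(\lceil yN_m\rceil)}\,dy
\longrightarrow\varphi\bigl(\lambda g(1)\bigr).
\]
As $N_m\le s_{m+1}^2\le t_{m+1}$ for large $m$, Lemma~\ref{l:approx} gives \eqref{e:top}.

We prove \eqref{e:low}, for all $g$ at once, by downward induction on $j$. Let $q=(w-1)^jg$ with $g(1)\ne0$. For $h\ge1$,
\[
(w^h-1)q=(w-1)^{j+1}G_h,\qquad\text{where }G_h:=(1+w+\cdots+w^{h-1})\,g,
\]
and $G_h(1)=hg(1)\ne0$. If $j=r-1$, then $\wh\mu\bigl((w^h-1)q\bigr)=\varphi\bigl(\lambda hg(1)\bigr)$ by \eqref{e:top}, and this tends to $0$ as $h\to\infty$. If $j<r-1$, then $\wh\mu\bigl((w^h-1)q\bigr)=0$ by the induction hypothesis. In both cases Lemma~\ref{l:vdC} yields $\wh\mu(q)=0$.
\end{proof}

\subsection{End of the proof}\label{s:end}

(i) Take $r=d+1$. For each $\lambda>0$, compactness provides a measure $\mu_\lambda\in V(\bfu)$ as in Proposition~\ref{p:crit}. If $(w-1)^{d+1}$ divides $q$, then $\wh\mu_\lambda(q)\to1$ as $\lambda\to0$, by \eqref{e:top}. Otherwise $\wh\mu_\lambda(q)=0$, by \eqref{e:low}. Hence $\mu_\lambda$ tends to the measure $\nu_d$ of Lemma~\ref{l:uni} as $\lambda\to0$. Since $V(\bfu)$ is closed, $\nu_d\in V(\bfu)$.

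(ii) If $q\ne0$, then $\wh\nu_d(q)=0$ for all $d\ge\deg q$. Hence $\nu_d\to(\Leb_{\bs^1})^{\otimes\N}$ as $d\to\infty$, and this measure also belongs to $V(\bfu)$.

(iii) By (ii), the closed set $X_{\bfu}$ carries a measure of full support, so $X_{\bfu}=\Omega$. It therefore contains the full shift $A^{\N}$, of entropy $\log|A|$, for every nonempty finite set $A\subset\bs^1$. Thus $h_{\rm top}(X_{\bfu},S)=\infty$. \qed

\section{Further scales}\label{s:further}

The Main Theorem does not specify a sequence along which $\nu_d$ appears. It is shown in \cite{GLR} that one may take $N_m=\lfloor s_{m+1}^\beta\rfloor$ with $\frac1{d+1}<\beta<\frac1d$, or $1<\beta<2$ if $d=0$; see also \cite{FLR}. This too follows from \eqref{e:asym}, if one of the differences is taken with a longer step.

\begin{Prop}
Let $d\ge0$, and let the positive integers $N_m\le t_{m+1}$ satisfy $s_{m+1}/N_m^{d+1}\to0$ and $s_{m+1}/N_m^{d}\to\infty$. Then $E_{N_m}(\bfu)\to\nu_d$.
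\end{Prop}

\begin{proof}
Write $r=d+1$, $s=s_{m+1}$ and $N=N_m$, and let $\mu$ be a limit point of $\bigl(E_{N_m}(\bfu)\bigr)_m$. The proof of \eqref{e:top} applies with $\lambda=0$, so $\wh\mu=1$ on the multiples of $(w-1)^r$. It remains to prove \eqref{e:low} for $j=d$. The induction for smaller $j$ is then unchanged, and gives $\mu=\nu_d$.

Let $q=(w-1)^dg$ with $g(1)\ne0$. Put $F(n):=e^{isL_q(n)}$ and $K:=\lceil N^r/s\rceil$, so that $sK/N^r\to1$ and $K={\rm o}(N)$. For fixed $h\ge1$ and $y\in(0,1]$, and for $n=\lceil yN\rceil$, \eqref{e:asym} gives
\[
s\bigl(L_q(n+hK)-L_q(n)\bigr)=s\sum_{0\le k<hK}L_{(w-1)^rg}(n+k)\longrightarrow\frac{c\,h\,g(1)}{y^r}.
\]
By dominated convergence, $\frac1N\sum_{n\le N}F(n+hK)\overline{F(n)}\to\varphi\bigl(hg(1)\bigr)$. Translating by a fixed multiple of $K$ changes the average over $[1,N]$ of a sequence of modulus one by ${\rm o}(1)$. Hence, as in Lemma~\ref{l:vdC}, for each fixed $H$,
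\begin{align*}
\Bigl|\frac1N\sum_{n\le N}F(n)\Bigr|^2
&\le\frac1N\sum_{n\le N}\Bigl|\frac1H\sum_{0\le h<H}F(n+hK)\Bigr|^2+{\rm o}(1)\\
&\le\frac1H+\frac2H\sum_{1\le h<H}\bigl|\varphi\bigl(hg(1)\bigr)\bigr|+{\rm o}(1).
\end{align*}
Let $m\to\infty$ and then $H\to\infty$. By Lemma~\ref{l:approx}, $\wh\mu(q)=0$.
\end{proof}

\end{document}
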